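\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\title{Linear Computation Broadcast Beyond Finite Fields:\\ Undecidability with $4$ Users and a Constant Gap with $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear computation broadcast (LCBC), one broadcast must deliver a linear function of the data to each of $K$ users, who hold other linear functions as side-information. Yao and Jafar found the capacity for $3$ users over finite fields, and asked about $4$ users and about real-valued computation. We study the LCBC for integers modulo $q$ and for real data. Our main result is that the $4$ user capacity is undecidable over $\Z_q$ whenever $q$ is divisible by the square of a prime. This includes $w$-bit integer arithmetic for every $w\ge2$. With arbitrary non-linear codes allowed, no algorithm can tell whether the optimal broadcast cost equals the sum of the demands of the first two users. For $3$ users, we show that the Yao--Jafar formula is within $d$ bits of the optimal cost for every modulus, where $d$ is the data dimension. With ranks replaced by log-determinants, it is within $34d$ bits for Gaussian data under arbitrary error covariance constraints. This determines the vector Gaussian Heegard--Berger function with three decoders to within a constant per dimension, with no degradedness assumption.
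\end{abstract}

\section{Introduction}
A device that requests a computation usually holds the results of earlier computations on the same data. A server can exploit this by sending one message that is useful to several devices at once. Sun and Jafar \cite{SJ} formalized this as computation broadcast, and solved the linear case (LCBC) for $2$ users over a finite field. Yao and Jafar \cite{YJ} solved it for $3$ users. Their answer is a small linear program in the dimensions of sums and intersections of the users' subspaces. For more users, there are capacity results for generic symmetric instances \cite{YJgen} and a general achievable scheme \cite{MT}. Recent work treats a wireless version \cite{TJ}, and relates the multiple access counterpart to the four subspace problem \cite{Sun}.

Two of the questions left in \cite{YJ} motivate this paper. One is whether $4$ users continue the pattern or meet a real obstacle. The other is what happens for approximate computation over the reals. Both bear on applications, since machines mostly compute with $w$-bit integers or with approximations of real numbers. We address the first question for integers modulo $q$, and the second for Gaussian data.

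Our main result, Theorem \ref{thm:four}, is that $4$ users over $\Z_4$ already make the capacity undecidable. The same holds for every modulus that is not squarefree. So no linear program that can be computed from the instance gives the capacity in these settings. In our construction, three users want $x$, $y$ and $x+y$. This forces every nearly optimal code, linear or not, to contain a large part of a subgroup. The fourth user splits this subgroup into many components. Closure under multiplication by $p$ then ties the components together. As a result, four users simulate the linear coding problem for arbitrarily many users.

Undecidability is known for the solvability of general network coding problems \cite{Li}, and for approximate linear or entropic representability of matroids \cite{KY,Yashfe}. Noncomputable capacities are known for large Gaussian networks and for several discrete channels with unrestricted transition tables; see \cite{Wyd} and its references. Here there is one sender, a noiseless link, four receivers, and only linear maps. Our last step, from the word problem to approximate matrix equations, follows the approach of K\"uhne and Yashfe \cite{KY}. The new step is the reduction to four users, with a converse that covers non-linear codes. It uses the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}.

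For $3$ users we prove positive results. The subspace decomposition of \cite{YJ} is unavailable over $\Z_q$, and their formula fails already over $\Z_4$. Theorem \ref{thm:mod} shows that it is nevertheless correct to within one bit per data dimension, for any modulus. Theorem \ref{thm:gauss} is the analogous statement for real data. The Gaussian problem is that of Heegard and Berger \cite{HB}, who solved it for degraded side-information. A general achievable scheme appears in \cite{TCG}, and Unal and Wagner \cite{UW} solved several vector Gaussian cases with two decoders. We know of no earlier constant-gap result for three arbitrary decoders. Our scheme replaces the decomposition by nested random binning, together with an additive hash in the style of K\"orner and Marton \cite{KM} (see also \cite{KP}).

We do not settle the $4$ user capacity over finite fields. Remark \ref{rem:field} explains where our construction needs a ring.

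\section{Notation}
Logarithms are to base $2$, $\Z_q=\Z/q\Z$, and $[K]=\{1,\dots,K\}$. A map on single data instances acts on a batch instance by instance. For submodules of $\Z_q^d$, we write $W\vee W'=W+W'$ and $W\wedge W'=W\cap W'$. For positive definite matrices, we write
\[
W\vee W'=W+W',\qquad W\wedge W'=(W^{-1}+W'^{-1})^{-1}.
\]
Both matrix operations are monotone in the semidefinite order $\preceq$, and
\begin{equation}\label{eq:det}
\det W\det W'=\det(W\vee W')\det(W\wedge W').
\end{equation}
In statements about $3$ users, $(i,j,k)$ is any permutation of $(1,2,3)$.

\section{Problem Statement}
\subsection{The Modular LCBC}
The server has $L$ data vectors $X=(x(1),\dots,x(L))$ in $\Z_q^d$. In each instance, User $k$ has $x^TV_k'$ and wants $x^TV_k$, for fixed matrices $V_k',V_k$ over $\Z_q$. The server broadcasts $S=\Phi(X)\in[M]$, where $\Phi$ is arbitrary. Every user must decode correctly for every $X$. The cost of the scheme is $(\log M)/L$. Its infimum over all $L$ and all schemes is $\Delta^*$, and the capacity is $1/\Delta^*$.

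Let $A_k$ and $U_k$ be the column spans of $V_k'$ and $[V_k',V_k]$. For a submodule $W$, let $x[W]=(x^Tv)_{v\in W}$. If $x$ is uniform, then $x[W]$ is uniform on $|W|$ values. Define
\[
r(W\mid A)=\log|W+A|-\log|A|=H(x[W]\mid x[A]).
\]
We may equally describe an instance by homomorphisms between finite abelian groups of exponent dividing $q$. Each such group is both a quotient and a subgroup of some $\Z_q^d$, so the description converts to matrices without changing $\Delta^*$.

\subsection{The Gaussian LCBC}
The data vectors are i.i.d.\ $\mathcal N(0,I_d)$. Any nonsingular covariance reduces to this by a change of basis. User $k$ has $y_k=H_kx+n_k$, where $H_k$ is any real matrix and $n_k$ is independent standard Gaussian noise. From this and $S=\Phi(X)\in[M]$, it forms estimates $\hat x_k(\ell)$.

Put $A_k=H_k^TH_k$ and fix matrices $0\prec D_k\preceq(I+A_k)^{-1}$. The upper limit is the error covariance with no broadcast. Then $\Delta^*$ is the infimum of those $\Delta$ such that, for every $\epsilon>0$, some scheme of cost at most $\Delta+\epsilon$ satisfies
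\[
\frac1L\sum_{\ell=1}^L\mathbb E\,(x(\ell)-\hat x_k(\ell))(x(\ell)-\hat x_k(\ell))^T\preceq D_k+\epsilon I\qquad\text{for all }k.
\]
A user who wants only $x^TV_k$, with mean squared error $\delta_k$, is covered by taking the infimum over $D_k$ with $\operatorname{tr}(V_k^TD_kV_k)\le\delta_k$. In this model we define
\[
U_k=D_k^{-1}\succeq I+A_k,\qquad r(W\mid A)=\frac12\log\frac{\det(I+A+W)}{\det(I+A)}.
\]

\subsection{Signal Spaces and their Intersections}
In both models, the size of the demand of User $k$ is $m_k=r(U_k\mid A_k)$. For $3$ users, following \cite{YJ}, let
\[
U_{ij}=U_i\wedge U_j,\qquad U_{123}=U_1\wedge U_2\wedge U_3,\qquad U_{i(j,k)}=U_i\wedge(U_j\vee U_k),
\]
and
\begin{align*}
r_0&=\min_{t\in[3]} r(U_{123}\mid A_t),& r_{ij}&=\min\{r(U_{ij}\mid A_i),\,r(U_{ij}\mid A_j)\},\\
b_i&=r(U_{i(j,k)}\mid A_i),& s_i&=\min\{r(U_{ij}\vee U_{ik}\mid A_i),\,b_i\}.
\end{align*}
In the modular model, the first entry always attains the minimum in $s_i$. In both models, monotonicity gives
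\begin{equation}\label{eq:order}
0\le r_0\le r_{ij}\le s_i\le b_i\le m_i.
\end{equation}
Finally, set
\begin{equation}\label{eq:F}
\Gamma=\min_{(i,j,k)}\min\Big\{r_{jk}+b_i,\ \frac{r_0+s_i+b_j+b_k}{2}\Big\},\qquad F=m_1+m_2+m_3-\Gamma.
\end{equation}
For prime $q$, the theorem of Yao and Jafar says that $\Delta^*=F$.

\section{Results}
\subsection{The $4$ User LCBC}
\begin{theorem}\label{thm:four}
Fix $q$ divisible by the square of a prime. No algorithm decides, given a $4$ user LCBC over $\Z_q$, whether $\Delta^*=m_1+m_2$.
\end{theorem}

\begin{corollary}\label{cor:four}
No algorithm assigns to every $4$ user LCBC over $\Z_4$ a rational linear program with value $\Delta^*$. Moreover, some such instance has $\Delta^*=m_1+m_2$, although no scheme with a finite batch size attains this cost.
\end{corollary}

\begin{remark}\label{rem:field}
Over a field, systems of four subspaces have an explicit classification \cite{GP}. Our proof needs one more constraint than the four demands supply. Over $\Z_{p^2}$ it comes for free, because a subgroup that contains $v$ also contains $pv$. In characteristic $p$ this constraint is empty.
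\end{remark}

\begin{remark}
Theorem \ref{thm:four} concerns the exact value of $\Delta^*$. It does not rule out algorithms that approximate $\Delta^*$.
\end{remark}

\subsection{The $3$ User LCBC}
\begin{theorem}\label{thm:mod}
For every $q\ge2$ and every $3$ user LCBC over $\Z_q$,
\[
F\le\Delta^*\le F+d.
\]
\end{theorem}

\begin{theorem}\label{thm:gauss}
For every $3$ user Gaussian LCBC,
\[
F-7d\le\Delta^*\le F+34d.
\]
\end{theorem}

\begin{remark}
The gaps do not depend on the modulus, the coefficients, the quality of the side-information or the required precision. So $F$ has the correct leading term whenever $d$ is fixed and the cost grows. We have not optimized the constants. Example \ref{ex:z4} shows that a gap of order $d$ is necessary in Theorem \ref{thm:mod}.
\end{remark}

\subsection{Structure of Proofs}
Section \ref{sec:four} proves Theorem \ref{thm:four} and Corollary \ref{cor:four}. Section \ref{sec:conv} proves the lower bounds in Theorems \ref{thm:mod} and \ref{thm:gauss}, and Section \ref{sec:ach} proves the upper bounds.

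\section{Toy Examples}
\begin{example}[Refining a real sum]
Let $d=2$, $v_1=(1,0)^T$, $v_2=(0,1)^T$ and $v_3=(1,1)^T$. Take $A_i=\sigma v_iv_i^T$ and $U_i=I+Pv_iv_i^T$, with $1\le\sigma\le P$. Each user knows one of $x_1,x_2,x_1+x_2$ coarsely and wants it more precisely. The matrices $U_{ij}$ stay bounded, so $r_0,r_{ij},s_i=O(1)$. Both $m_i$ and $b_i$ equal $\frac12\log(P/\sigma)+O(1)$. Theorem \ref{thm:gauss} gives $\Delta^*=\log(P/\sigma)+O(1)$. Thus three refinements cost about as much as two.
\end{example}

\begin{example}[Carries have a price]\label{ex:z4}
Let the data be $(x,y)\in\Z_4^2$. The users want $x$, $y$ and $x+y$, and each knows the parity of what it wants. Here $m_i=b_i=1$ and $r_0=r_{ij}=s_i=0$, so $F=2$.

Suppose that $\Delta^*=2$. Lemma \ref{lem:rigid} below gives subgroups $H\le\Z_4^L$ with $|H|=2^{L-o(L)}$ and $|H\cap2\Z_4^L|=2^{o(L)}$. Doubling maps $H$ into $H\cap2\Z_4^L$, and its kernel on $H$ is this same group. Hence $|H|=2^{o(L)}$, a contradiction. So $\Delta^*>F$. Taking $n$ independent copies multiplies $d$, $F$ and $\Delta^*$ by $n$. The same obstruction over $\Z_4$ was used by Braverman, Khot and Minzer \cite{BKM} for the GHZ game.
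\end{example}

\section{Proof of Undecidability for $4$ Users}\label{sec:four}
Fix a prime $p$ with $p^2\mid q$. All abelian groups in this section are finite and have exponent dividing $p^2$.

\subsection{Nearly Optimal Codes Contain Subgroups}
We use two results from additive combinatorics. Below, $\kappa\ge2$, and the constant $c_p$ depends only on $p$.
\begin{itemize}
\item[(BSG)] Suppose that $|A|,|B|\le n$, that $\mathcal E\subseteq A\times B$ has at least $n^2/\kappa$ elements, and that $a+b$ takes at most $n$ values on $\mathcal E$. Then some $A'\subseteq A$ has $|A'|\ge\kappa^{-c_p}n$ and $|A'+A'|\le\kappa^{c_p}|A'|$. This is the Balog--Szemer\'edi--Gowers theorem \cite[Thm.~2.29]{TV}, combined with the Pl\"unnecke--Ruzsa inequality.
\item[(PFR)] If $|A+A|\le\kappa|A|$, then $A$ is covered by at most $\kappa^{c_p}$ cosets of a subgroup of size at most $|A|$ \cite[Thm.~1.1]{GGMT}.
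\end{itemize}

\begin{lemma}\label{lem:rigid}
Let $\gamma:G\to G'$ be a surjective homomorphism. Consider an LCBC with data $(x,y)\in G^2$, where User $k$ wants a homomorphism $u_k$ and has a homomorphism $a_k$ that factors through $u_k$. Suppose that $u_1,u_2,u_3$ are $x,y,x+y$, and that $a_k=\gamma u_k$ for $k\le3$. Then $\Delta^*\ge m_1+m_2$.

If equality holds, then along a sequence $L\to\infty$ there are subgroups $H\le G^L$ with
\[
|H|=|G'|^L2^{-o(L)},\qquad |u_k(H^2)|\le2^{o(L)}|a_k(H^2)|\quad\text{for every }k.
\]
\end{lemma}

\begin{proof}
Put $n=|G'|^L$, and let $\mathcal E$ be a largest fiber of the encoder. On $\mathcal E$, the value of $a_k$ determines that of $u_k$. In particular, each of $x,y,x+y$ takes at most $n$ values on $\mathcal E$. Therefore $|G|^{2L}/M\le|\mathcal E|\le n^2$. Since $m_1=m_2=\log(|G|/|G'|)$, this gives the lower bound.

Suppose that equality holds. Write $a\gtrsim b$ for $a\ge2^{-o(L)}b$. Take schemes whose costs tend to $m_1+m_2$, repeating them if necessary so that $L\to\infty$. Then $|\mathcal E|\gtrsim n^2$.

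Let $A$ consist of those $x$ that occur in at least $|\mathcal E|/(2n)$ pairs of $\mathcal E$. At least half of the pairs have $x\in A$. Apply (BSG) to these pairs, and then (PFR). We obtain a subgroup $H$ with $|H|\le n$, and a coset $x_0+H$ containing $\gtrsim n$ points of $A$. Hence $|H|\gtrsim n$, and $\gtrsim n^2$ pairs of $\mathcal E$ have $x\in x_0+H$.

Divide these pairs according to the coset $c$ of $H$ that contains $y$. Suppose that class $c$ has $e_c$ pairs, $f_c$ values of $y$, and $g_c$ values of $x+y$. Then $e_c\le f_cg_c$. Different classes have their sums in different cosets, so both $\sum_cf_c$ and $\sum_cg_c$ are at most $n$. By Cauchy--Schwarz, $\sum_c\sqrt{e_c}\le n$. Since $\sum_ce_c\gtrsim n^2$, some class $\mathcal E'$ has $|\mathcal E'|\gtrsim n^2\ge|H|^2$.

The set $\mathcal E'$ lies in one coset of $H^2$. The nonempty fibers of $u_k$ on this coset all have the same size. Thus
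\[
|a_k(H^2)|\ge|a_k(\mathcal E')|=|u_k(\mathcal E')|\ge\frac{|\mathcal E'|}{|H|^2}\,|u_k(H^2)|\gtrsim|u_k(H^2)|.\qedhere
\]
\end{proof}

\subsection{Four Users Simulate Arbitrarily Many}
A \emph{system} consists of a space $V=\F_p^n$, the projection $\beta:V\to\F_p^\rho$ onto $\rho$ of its coordinates, subspaces $W_1,\dots,W_K\le V$, and nonzero linear functionals $\alpha_k:W_k\to\F_p$. Call the system \emph{solvable} if, for every $\epsilon>0$, there are $L$ and a subspace $\mathcal S\le V^L$ such that
\begin{equation}\label{eq:solv}
\beta:\mathcal S\to\F_p^{\rho L}\text{ is bijective},\qquad \dim\alpha_k(\mathcal S\cap W_k^L)\ge(1-\epsilon)L\quad\text{for all }k.
\end{equation}
This is a linear coding problem for an LCBC with $K+1$ users over $\F_p$, where $\mathcal S$ is the space of broadcast functionals. One user has $\ker\beta$ and wants $V$, and User $k$ has $\ker\alpha_k$ and wants $W_k$.

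\begin{lemma}\label{lem:sim}
From a system one can compute a $4$ user LCBC over $\Z_q$ such that $\Delta^*=m_1+m_2$ if and only if the system is solvable.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $W=W_1\times\dots\times W_K$. For $w\in W$, put $\sigma w=\sum_kw_k\in V$ and $\alpha w=(\alpha_kw_k)_k\in\F_p^K$. We also write $\beta$ for the same coordinate projection over $\Z_{p^2}$. Define
\begin{align*}
\gamma&:\Z_{p^2}^n\times W\to\Z_{p^2}^\rho\times\F_p^K,&\gamma(v,w)&=(\beta v,\alpha w),\\
\pi&:\Z_{p^2}^n\times W\to V\times W,&\pi(v,w)&=((v\bmod p)+\sigma w,\ w),\\
\theta&:V\times W\to\F_p^{\rho+K},&\theta(v,w)&=(\beta v,\alpha w).
\end{align*}
Choose $K+1$ distinct monic irreducible polynomials over $\F_p$ of a common degree $e$, with companion matrices $\Lambda_0,\dots,\Lambda_K$. Let $T$ act on
\[
(V\times W)^e=V^e\times W_1^e\times\dots\times W_K^e
\]
by mixing the $e$ copies of $V$ with $\Lambda_0$, and the $e$ copies of $W_k$ with $\Lambda_k$. By the Chinese remainder theorem, the projection $E_k$ onto $W_k^e$ is a polynomial in $T$.

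Let $G=(\Z_{p^2}^n\times W)^e$, with $\gamma,\pi,\theta$ acting on each copy. The data is $(x,y)\in G^2$, and the users are as follows.
\[
\begin{array}{c|cccc}
\text{User}&1&2&3&4\\\hline
\text{wants}&x&y&x+y&z=\pi x+T\pi y\\
\text{has}&\gamma x&\gamma y&\gamma(x+y)&\theta z
\end{array}
\]
Lemma \ref{lem:rigid} applies, with $|G'|=p^{(2\rho+K)e}$. In particular, $\Delta^*\ge m_1+m_2$.

\emph{Achievability.} Let $\mathcal S$ satisfy \eqref{eq:solv}. It is the graph of a linear map of the $\beta$-coordinates. Lift the matrix of this map to $\Z_{p^2}$, and let $\tilde{\mathcal S}$ be the graph of the lift. Choose subspaces $\mathcal D_k\le\mathcal S\cap W_k^L$ of dimension at least $(1-\epsilon)L$ on which $\alpha_k$ is injective. Put
\[
H=(\tilde{\mathcal S}\times\mathcal D_1\times\dots\times\mathcal D_K)^e\le G^L.
\]
The server broadcasts the cosets $x+H$ and $y+H$. Since $\gamma$ is injective on $H$, the first three users decode.

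Each $\mathcal D_k$ lies in $\mathcal S$, so $\pi H=\mathcal S^e\times\mathcal D_1^e\times\dots\times\mathcal D_K^e$. This space is $T$-invariant, so the broadcast determines $z+\pi H$. Since $\theta$ is injective on $\pi H$, User $4$ decodes. The cost is at most $m_1+m_2+2eK\epsilon\log p$. Letting $\epsilon\to0$ gives $\Delta^*=m_1+m_2$.

\emph{Converse.} Suppose that $\Delta^*=m_1+m_2$. Take $H$ from Lemma \ref{lem:rigid}, and put $N=eL$ and $\mathcal P=\pi H$. Applied to Users $1$ and $4$, the lemma gives
\begin{equation}\label{eq:three}
\begin{gathered}
\log_p|H|=(2\rho+K)N-o(N),\qquad \log_p|H\cap\ker\gamma|=o(N),\\
\dim\big((\mathcal P+T\mathcal P)\cap\ker\theta\big)=o(N).
\end{gathered}
\end{equation}
Our candidate solution is
\[
\mathcal S=\{v\bmod p:(v,w)\in H\}\le V^N.
\]

First we show that $\beta$ is nearly bijective on $\mathcal S$. By \eqref{eq:three}, $\gamma H$ has index $p^{o(N)}$ in $G'^L$, so $\beta\mathcal S$ has codimension $o(N)$. Now use multiplication by $p$. If $(v,w)\in H$, then $(pv,0)\in H$, and $pv$ determines $v\bmod p$. If also $\beta v=0\bmod p$, then $(pv,0)\in\ker\gamma$. Hence $\dim(\mathcal S\cap\ker\beta)=o(N)$.

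Next we show that $\mathcal P$ is nearly $T$-invariant. The kernel of $\pi$ is $p\Z_{p^2}^{nN}\times\{0\}$, and its image under $\gamma$ has size $p^{\rho N}$. Thus $|H\cap\ker\pi|\le p^{\rho N+o(N)}$. With \eqref{eq:three}, this gives
\[
(\rho+K)N-o(N)\le\dim\mathcal P\le\dim(\mathcal P+T\mathcal P)\le(\rho+K)N+o(N).
\]
Since $\theta$ has a kernel of dimension $o(N)$ on $\mathcal P$, it also follows that $\theta\mathcal P$ has codimension $o(N)$.

For fixed $t$, induction gives $\dim(\mathcal P+T\mathcal P+\dots+T^t\mathcal P)=\dim\mathcal P+o(N)$. As $E_k$ is a fixed polynomial in $T$, the subspace
\[
\mathcal P_k=\{\xi\in\mathcal P:E_k\xi\in\mathcal P\}
\]
has codimension $o(N)$ in $\mathcal P$. Let $\xi\in\mathcal P_k$ have component $w_k$ in $W_k^N$. Then $E_k\xi=\pi(v,w)$ for some $(v,w)\in H$. Here $w$ has $w_k$ as its only possibly nonzero component, and $(v\bmod p)+w_k=0$. Therefore $w_k\in\mathcal S$.

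Since $\theta\mathcal P_k$ has codimension $o(N)$, the values $\alpha_kw_k$ obtained in this way fill a space of dimension $N-o(N)$. So $\dim\alpha_k(\mathcal S\cap W_k^N)=N-o(N)$. Finally, remove and add $o(N)$ dimensions of $\mathcal S$ to make $\beta$ bijective. This changes each of these dimensions by $o(N)$, so the system is solvable.
\end{proof}

\subsection{Encoding the Word Problem}
Consider a finite list of equations in $L\times L$ matrices $t_0=I,t_1,\dots,t_\nu$ over $\F_p$. Each equation is either a product $t_c=t_bt_a$, or a linear equation $\sum_j\mu_jt_j=0$ with $\mu_j\ne0$ for some $j\geq1$. Call the list \emph{approximately solvable} if there is a sequence of assignments along which every equation fails by a matrix of rank $o(L)$.

\begin{lemma}\label{lem:eq}
From such a list one can compute a system that is solvable if and only if the list is approximately solvable.
\end{lemma}

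\begin{proof}
Let $V$ have coordinates $(v,v')=(v_0,\dots,v_\nu,v_0',\dots,v_\nu')$, and let $\beta=(v_0,v_0')$. Take the subspaces
\[
\{v'=0\},\qquad\{v=0\},\qquad\{v=v'\}.
\]
For each linear equation, add $\{v'=0,\ \sum_j\mu_jv_j=0\}$. For each product, add $\{v_0'=v_a,\ v_b'=v_c\}$. The functional is $v_0'$ on $\{v=0\}$, and $v_0$ on all the other subspaces.

A subspace $\mathcal S$ on which $\beta$ is bijective has the form
\[
v_j=t_j\xi+f_j\xi',\qquad v_j'=f_j'\xi+t_j'\xi',\qquad(\xi,\xi')=(v_0,v_0')\in\F_p^L\times\F_p^L.
\]
Given an approximate solution of the list, take $t_j'=t_j$ and $f_j=f_j'=0$. Then \eqref{eq:solv} holds with $\epsilon\to0$.

Conversely, suppose that \eqref{eq:solv} holds with $\epsilon\to0$. The first three subspaces show in turn that $f_j'$, $f_j$ and $t_j-t_j'$ have rank $o(L)$. The subspace of a linear equation shows that $\sum_j\mu_jt_j$ has rank $o(L)$. For a product, every $\xi$ in a subspace of codimension $o(L)$ admits a $\xi'$ with
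\[
\xi'=t_a\xi+f_a\xi',\qquad f_b'\xi+t_b'\xi'=t_c\xi+f_c\xi'.
\]
Then $(t_c-t_bt_a)\xi=f_b'\xi+(t_bf_a+t_b'-t_b-f_c)\xi'$, which lies in a fixed subspace of dimension $o(L)$. So $t_c-t_bt_a$ has rank $o(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Kharlampovich \cite{Kh} constructed a finitely presented solvable group $\mathcal K$ with undecidable word problem. Given a word $\omega$, take a matrix variable for each generator and for each inverse of a generator. Impose the inverse relations and the defining relations of $\mathcal K$. With four more variables, impose also
\begin{equation}\label{eq:unit}
\eta_1(\omega-I)\zeta_1+\eta_2(\omega-I)\zeta_2=I.
\end{equation}
Naming the intermediate sums and products turns these equations into a list of the above form. We claim that the list is approximately solvable exactly when $\omega\ne1$ in $\mathcal K$.

Suppose that it is approximately solvable. The noncommutative polynomials whose values have rank $o(L)$ form a two-sided ideal. If $\omega=1$ in $\mathcal K$, this ideal contains $\omega-I$. By \eqref{eq:unit} it then contains $I$, which is impossible.

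Now suppose that $\omega\ne1$. Solvable groups are amenable, so there are finite sets $\Omega\subseteq\mathcal K$ with $|g\Omega\setminus\Omega|=o(|\Omega|)$ for each generator $g$. Put $L=|\Omega|$. Extend left multiplication by $g$, where it stays inside $\Omega$, to a permutation of $\Omega$. Each fixed word then acts by left multiplication on all but $o(L)$ points. So the permutation matrices satisfy the group relations up to rank $o(L)$.

The permutation $\omega$ has $o(L)$ fixed points, and hence at most $L/2+o(L)$ cycles. Thus $\omega-I$ has rank at least $L/2-o(L)$. Choose $\eta_1,\zeta_1,\eta_2,\zeta_2$ so that the two terms of \eqref{eq:unit} are projections onto disjoint sets of $L/2-o(L)$ coordinates. This proves the claim.

Lemmas \ref{lem:eq} and \ref{lem:sim} now produce from $\omega$ a $4$ user instance with $\Delta^*=m_1+m_2$ if and only if $\omega\ne1$. An algorithm deciding this equality would solve the word problem of $\mathcal K$.
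\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
Over $\Z_4$, the number $m_1+m_2$ is an integer, and rational linear programs can be solved exactly. This gives the first statement.

For the second, suppose that a finite scheme attained $m_1+m_2$ whenever $\omega\ne1$. We could then search in parallel for such a scheme and for a derivation of $\omega=1$. This would solve the word problem.
\end{proof}

\section{Proof of Converse for $3$ Users}\label{sec:conv}
We isolate the three properties behind the converse of \cite{YJ}, and show that they hold approximately for Gaussian data. Fix a scheme of cost $\Delta$.

In the modular model, let $X$ be uniform and $O_W=X[W]$. In the Gaussian model, let $O_W$ be $W^{1/2}X$ plus fresh standard Gaussian noise. Then $O_{A_k}$ is statistically equivalent to the side-information of User $k$, and a pair $(O_W,O_{W'})$ is equivalent to $O_{W+W'}$. In both models, put
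\[
\varphi(W)=H(S\mid O_W)/L.
\]

\begin{lemma}\label{lem:phi}
The function $\varphi$ has the following properties.
\begin{enumerate}
\item[(a)] It is nonincreasing, and $0\le\varphi\le\Delta$.
\item[(b)] $\varphi(W\vee W')+\varphi(W\wedge W')\le\varphi(W)+\varphi(W')+c$. In the Gaussian model we assume here that $W,W'\succeq I/2$.
\item[(c)] $\varphi(W)-\varphi(U_k)\ge m_k-r(W\mid A_k)-c'$, for all $W$ and $k$.
\end{enumerate}
In the modular model $c=c'=0$. In the Gaussian model $c=\frac d2\log6$, and $c'\to d$ as the distortion slack $\epsilon$ tends to zero.
\end{lemma}

\begin{proof}
Part (a) holds because conditioning reduces entropy. In both models,
\begin{equation}\label{eq:step}
\varphi(A)-\varphi(A+W)=\tfrac1LI(S;O_W\mid O_A)\le\tfrac1LI(X;O_W\mid O_A)=r(W\mid A).
\end{equation}
Hence $\varphi(W)\ge\varphi(A_k)-r(W\mid A_k)$. So for (c) it suffices to prove that $\varphi(A_k)-\varphi(U_k)\ge m_k-c'$.

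In the modular model, decodability gives $\varphi(A_k)-\varphi(U_k)=m_k$. Also, $H(S,O_W)$ is submodular in $W$ by functional submodularity, as in \cite{YJ}, while $H(O_W)=L\log|W|$ is modular. Subtracting gives (b).

In the Gaussian model, the distortion constraint and the maximum entropy bound give
\[
\tfrac1LI(X;O_{U_k}\mid S,O_{A_k})\le\tfrac12\log\det(2I+\epsilon U_k)=\tfrac d2+o(1).
\]
Therefore $\varphi(A_k)-\varphi(A_k+U_k)\ge m_k-d/2-o(1)$. Since $A_k\preceq U_k$, \eqref{eq:step} gives $\varphi(U_k)-\varphi(A_k+U_k)\le d/2$. Together these prove (c).

For (b), put $W_0=W\wedge W'$. Let $O_0,O_1,O_2$ be the observations belonging to $W_0$, $W-W_0$ and $W'-W_0$, with independent noises. By (a) and the chain rule,
\begin{align*}
\varphi(W+W')+\varphi(W_0)-\varphi(W)-\varphi(W')
&\le\tfrac1L\big(I(O_1;O_2\mid O_0)-I(O_1;O_2\mid O_0,S)\big)\\
&\le\frac12\log\frac{\det(I+W)\det(I+W')}{\det(I+W_0)\det(I+W+W'-W_0)}.
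\end{align*}
Apply \eqref{eq:det} to the numerator. We have $2I+W+W'\preceq2(I+W+W'-W_0)$, and $(I+W)\wedge(I+W')\preceq(3W)\wedge(3W')=3W_0$. So the ratio is at most $6^d$.
\end{proof}

Taking $W=0$ in (c) gives
\begin{equation}\label{eq:top}
\Delta\ge\varphi(U_t)+m_t-c'\qquad\text{for all }t\in[3].
\end{equation}

\paragraph{The first bound.} Parts (a)--(c) give
\begin{align*}
\varphi(U_j)-\varphi(U_j\vee U_k)&\ge\varphi(U_{jk})-\varphi(U_k)-c\ge m_k-r(U_{jk}\mid A_k)-c-c',\\
\varphi(U_j\vee U_k)&\ge\varphi(U_{i(j,k)})-\varphi(U_i)-c\ge m_i-b_i-c-c'.
\end{align*}
Add these to \eqref{eq:top} with $t=j$. Since $j$ and $k$ may be exchanged,
\begin{equation}\label{eq:b1}
\Delta\ge m_1+m_2+m_3-r_{jk}-b_i-2c-3c'.
\end{equation}

\paragraph{The second bound.} Apply (b) to the five pairs
\[
(U_i,U_j),\quad(U_i,U_k),\quad(U_{ij},U_{ik}),\quad(U_i\vee U_j,U_k),\quad(U_i\vee U_k,U_j).
\]
In the Gaussian model, all these matrices are $\succeq I/2$, and $U_{ij}\wedge U_{ik}\preceq U_{123}$. Adding the five inequalities gives
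\[
2\sum_t\varphi(U_t)\ge\varphi(U_{123})+\varphi(U_{ij}\vee U_{ik})+\varphi(U_{j(i,k)})+\varphi(U_{k(i,j)})-5c.
\]
Let User $t_0$ attain the minimum defining $r_0$. Apply (c) to the four terms on the right, with Users $t_0,i,j,k$ respectively. After cancellation, the left side is $\sum_{t\ne t_0}\varphi(U_t)$. Bounding its two terms by \eqref{eq:top}, we get
\begin{equation}\label{eq:b2}
2\Delta\ge2(m_1+m_2+m_3)-r_0-r(U_{ij}\vee U_{ik}\mid A_i)-b_j-b_k-5c-6c'.
\end{equation}

In the modular model, \eqref{eq:b1} and \eqref{eq:b2} say that $\Delta^*\ge F$. In the Gaussian model, $U_{ij}+U_{ik}\preceq2U_{i(j,k)}$, so $r(U_{ij}\vee U_{ik}\mid A_i)\le s_i+d/2$. Letting $\epsilon\to0$, we obtain
\[
\Delta^*\ge F-\big(\tfrac54\log6+3+\tfrac14\big)d\ge F-7d.
\]

\section{Proof of Achievability for $3$ Users}\label{sec:ach}
\subsection{Rate Allocation}
The next lemma gives an explicit form of the waterfilling solution of \cite{YJ}. It uses only \eqref{eq:order}.

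\begin{lemma}\label{lem:rates}
There are nonnegative numbers $\lambda_0,\lambda_{12},\lambda_{13},\lambda_{23},\lambda$ with $2\lambda_0+\lambda_{12}+\lambda_{13}+\lambda_{23}+\lambda=\Gamma$, such that
\[
\lambda_0\le r_0,\quad\lambda_0+\lambda_{ij}\le r_{ij},\quad\lambda_0+\lambda_{ij}+\lambda_{ik}\le s_i,\quad\lambda_0+\lambda_{ij}+\lambda_{ik}+\lambda\le b_i.
\]
\end{lemma}

\begin{proof}
Put $h=\Gamma-r_0$, and take
\[
\lambda_0=r_0,\qquad\lambda_{jk}=\max\{h-b_i,0\},\qquad\lambda=h-r_0-\lambda_{12}-\lambda_{13}-\lambda_{23}.
\]
The second constraint follows from $\Gamma\le r_{ij}+b_k$ and $r_0\le r_{ij}$. If $\lambda_{ij}$ and $\lambda_{ik}$ are both positive, the third follows from $2\Gamma\le r_0+s_i+b_j+b_k$. Otherwise it follows from the second. The left side of the fourth is $h-\lambda_{jk}\le b_i$.

It remains to check that $\lambda\ge0$. According as none, one, two or three of the $\lambda_{jk}$ are positive, this takes the form
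\[
\Gamma\ge2r_0,\qquad b_i\ge r_0,\qquad b_j+b_k\ge\Gamma,\qquad r_0+b_1+b_2+b_3\ge2\Gamma.
\]
Each of these follows from \eqref{eq:order} and \eqref{eq:F}.
\end{proof}

\subsection{Construction of the Broadcast Scheme}
Suppose that the server holds i.i.d.\ copies of integer random vectors
\[
C,\quad C_{12},C_{13},C_{23},\quad T_1,T_2,T_3,\quad Z_1,Z_2,Z_3,\qquad\text{with }T_1+T_2+T_3=0.
\]
Assume that they have finite second moments and are jointly distributed with the side-informations $y_i$. User $i$ will recover $\Theta_i=(C,C_{ij},C_{ik},T_i,Z_i)$, where $C_{ij}=C_{ji}$. We label six subtuples of $\Theta_i$ as follows.
\[
\begin{array}{c|cccccc}
W&0&U_{123}&U_{ij}&U_{ik}&U_{ij}\vee U_{ik}&U_{i(j,k)}\\\hline
\Theta_i^W&\emptyset&C&(C,C_{ij})&(C,C_{ik})&(C,C_{ij},C_{ik})&(C,C_{ij},C_{ik},T_i)
\end{array}
\]
This family of subtuples is closed under unions.

\begin{lemma}\label{lem:bin}
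Suppose that $g_i\ge0$ and that, for each user and each of its six labels,
\begin{equation}\label{eq:hyp}
H(\Theta_i\mid\Theta_i^W,y_i)\le m_i-r(W\mid A_i)+g_i.
\end{equation}
Then any cost above $F+g_1+g_2+g_3$ lets each user recover its $L$ copies of $\Theta_i$ with error probability tending to zero. The decoders' outputs always have squared norm $O(L)$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and $\kappa>\max_i\mathbb E\|\Theta_i\|^2$. Below, all variables denote blocks of length $L$. The server sends independent random bin indices of $C$ at rate $\lambda_0$, of $(C,C_{ij})$ at rate $\lambda_{ij}$, and of $\Theta_i$ at rate
\[
m_i-(\lambda_0+\lambda_{ij}+\lambda_{ik}+\lambda)+g_i+\epsilon.
\]
The last rate is positive by Lemma \ref{lem:rates} and \eqref{eq:order}.

Choose a prime $P>2\sqrt{\kappa L}$ with $P=O(\sqrt L)$, and put $l=\lceil\lambda L/\log P\rceil$. Let $R$ be a uniformly random matrix over $\F_P$ with $l$ rows. For $i<j$, let $\chi_{ij}=-\chi_{ji}$ be independent uniformly random functions with values in $\F_P^l$. Define
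\[
\psi_i=RT_i+\chi_{ij}(C,C_{ij})+\chi_{ik}(C,C_{ik}).
\]
The server also sends $\psi_1$ and $\psi_2$. These determine $\psi_3$, because $\psi_1+\psi_2+\psi_3=0$. By Lemma \ref{lem:rates}, the total cost is $F+g_1+g_2+g_3+3\epsilon+o(1)$. User $i$ now has five hashes of $\Theta_i$, of total rate at least $m_i+g_i+\epsilon$.

User $i$ lists the sequences $\vartheta$ with $\|\vartheta\|^2\le\kappa L$ and
\[
\Pr(\vartheta\mid\vartheta^W,y_i)\ge2^{-L(m_i-r(W\mid A_i)+g_i+\epsilon/2)}\qquad\text{for all six labels}.
\]
It outputs a listed sequence that matches its hashes, or zero if there is none. By \eqref{eq:hyp} and the law of large numbers, the true sequence is listed with probability tending to one.

Suppose that it is listed, and consider another listed sequence. Let $W$ label the largest of the six subtuples on which the two agree. Every hash whose argument is not contained in this subtuple sees different arguments on the two sequences. These hashes collide independently, each with probability one over its number of values.

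This holds for $\psi_i$ as well. If $(C,C_{ij})$ or $(C,C_{ik})$ differs, then a term $\chi$ makes the difference uniform. Otherwise $T_i$ differs modulo $P$, by the norm bound, and $R$ makes the difference uniform.

By Lemma \ref{lem:rates}, the hashes with arguments inside $\Theta_i^W$ have total rate at most $r(W\mid A_i)$. So the collision probability is at most $2^{-L(m_i-r(W\mid A_i)+g_i+\epsilon)}$. At most $2^{L(m_i-r(W\mid A_i)+g_i+\epsilon/2)}$ listed sequences share a given value of this subtuple. A union bound shows that a false match has probability at most $6\cdot2^{-L\epsilon/2}$. Finally, fix hashes that perform at least as well as the average.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:mod}}
Let $x$ be uniform. Take $C=x[U_{123}]$, $C_{ij}=x[U_{ij}]$ and $Z_i=x[U_i]$, with residues represented in $\{0,\dots,q-1\}$.

A submodule of $\Z_q^d$ has a generating set of size $d$. So there are $d\times d$ matrices $B_1,B_2,B_3$ with sum zero, such that the columns of $B_i$ lie in $U_i$ and the columns of $B_1$ generate $U_{1(2,3)}$. Let $T_1,T_2\in\{0,\dots,q-1\}^d$ represent $x^TB_1$ and $x^TB_2$. Put $T_3=-T_1-T_2$ over the integers, so that $T_3\equiv x^TB_3\pmod q$.

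Every element of $U_{2(1,3)}$ or $U_{3(1,2)}$ occurs in a relation $v_1+v_2+v_3=0$ with $v_i\in U_i$. Subtracting a combination of the columns of $(B_1,B_2,B_3)$ makes $v_1=0$, and then $v_2,v_3\in U_{23}$. It follows that $\Theta_i^W$ determines $x[W]$ for every user and every label.

For $i=1,2$, the tuple $\Theta_i$ is a function of $x[U_i]$. Given $x[U_3]$, each entry of $T_3$ has at most two possible values, and the rest of $\Theta_3$ is determined. Since $H(x[U_i]\mid x[W+A_i])=m_i-r(W\mid A_i)$, condition \eqref{eq:hyp} holds with $g_1=g_2=0$ and $g_3=d$.

Lemma \ref{lem:bin} thus gives schemes of cost approaching $F+d$ that succeed on a set $\mathcal G$ containing at least half of all data blocks. We remove the errors by the usual covering with translates (cf.\ \cite{Alon}). Choose $\lfloor dL\log q\rfloor+1$ shifts uniformly at random. By a union bound, with positive probability every block is moved into $\mathcal G$ by one of them. The server names a suitable shift in $O(\log L)$ bits and encodes the shifted block. By linearity, each user can shift its side-information, decode, and undo the shift. Hence $\Delta^*\le F+d$. \qed

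\subsection{Completing the Proof of Theorem \ref{thm:gauss}}
We first find the real analogue of $B_1,B_2,B_3$. Stack $U_1^{1/2},U_2^{1/2},U_3^{1/2}$ into a $3d\times d$ matrix. Let $[N_1,N_2,N_3]\in\R^{2d\times3d}$ have orthonormal rows that are orthogonal to its columns. Put $B_i=N_iU_i^{1/2}$. Then $B_1+B_2+B_3=0$, and
\[
B_i^TB_i=U_i-U_i(U_1+U_2+U_3)^{-1}U_i=U_{i(j,k)}.
\]

For a matrix $B$, let $Q(B)=\lfloor Bx/\sqrt2+u\rfloor$, where $u$ is fresh and uniform on the unit cube. Given $x$, the entries of $\sqrt2\,Q(B)-Bx$ are independent, with mean zero and variance at most $1/2$. Take
\begin{gather*}
C=Q(U_{123}^{1/2}),\qquad C_{ij}=Q(U_{ij}^{1/2}),\qquad Z_i=Q(U_i^{1/2}),\\
T_1=Q(B_1),\qquad T_2=Q(B_2),\qquad T_3=-T_1-T_2.
\end{gather*}
For a fixed user, we then have $\sqrt2\,\Theta_i=Jx+\eta$, where $J$ has $6d$ rows and $J^TJ\preceq5U_i$. The entries of $\eta$ have mean zero and variance at most $1$. They are uncorrelated with each other, with $x$, and with $n_i$.

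Fix a label $W$. Let $J_1$ consist of the rows of $J$ that belong to $\Theta_i^W$, and let $J_2$ consist of the rest. Then $J_1^TJ_1\succeq W$. Put $\Sigma=(I+A_i+J_1^TJ_1)^{-1}$. The linear estimate
\[
\tilde x=\Sigma\big(H_i^Ty_i+\sqrt2\,J_1^T\Theta_i^W\big)
\]
has error covariance at most $\Sigma$.

Add an independent uniform variable on $[-\frac12,\frac12)$ to each entry of $\Theta_i$ outside $\Theta_i^W$. This turns their conditional entropy into an equal conditional differential entropy. After we subtract $J_2\tilde x/\sqrt2$, their covariance is at most $\frac7{12}(I+J_2\Sigma J_2^T)$. The maximum entropy bound now gives
\begin{align*}
H(\Theta_i\mid\Theta_i^W,y_i)&\le3d\log\frac{7\pi e}6+\frac12\log\frac{\det(I+A_i+J^TJ)}{\det(I+A_i+J_1^TJ_1)}\\
&\le m_i-r(W\mid A_i)+3d\log10+\frac d2\log5.
\end{align*}
So \eqref{eq:hyp} holds with $g_i=11.2d$, and Lemma \ref{lem:bin} applies at cost $F+34d$.

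User $i$ outputs $\sqrt2\,U_i^{-1/2}Z_i$. With the true $Z_i$, the error covariance is at most $U_i^{-1}=D_i$. Decoding failures have vanishing probability, and the outputs have squared norm $O(L)$. By Cauchy--Schwarz, failures therefore add $o(1)$ to the average error covariance.

The rounding variables $u$ are used only by the encoder. Draw them independently for many consecutive blocks and then fix them. By the law of large numbers, some choice keeps all three average error covariances within any given $\epsilon I$ of their means. The encoder is then deterministic, and $\Delta^*\le F+34d$. \qed

\section{Conclusion}
For $3$ users, the finite field formula of \cite{YJ} describes integer and real computation up to a constant number of bits per dimension. For $4$ users, the exact capacity is undecidable over every modulus that is not squarefree. Three questions are not resolved here. The first is whether the $4$ user capacity over a finite field is decidable. The second is whether the $4$ user capacity over $\Z_4$ can be approximated to arbitrary precision. The third is the exact $3$ user capacity over $\Z_4$, which we cannot determine even for Example \ref{ex:z4}.

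\end{document}
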